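\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Stability of type II blow up via characteristics]{Stability of type II blow up for the critical NLW on $\R^{3+1}$ by integration along characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

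\begin{abstract}
We give a short proof of Krieger's theorem on the co-dimension three stability of the radial type II blow up solutions of
\[
\Box u = -u^5
\]
on $\R^{3+1}$ with scaling parameter $\lambda(t) = t^{-1-\nu}$ and $\nu>0$ small. The proof covers $0<\nu\leq\frac13$ and needs only two conditions on the data. It consists of one contraction in a space of source terms which are integrable along incoming light rays. After a reparametrization of the null coordinates, the linearized problem is a small perturbation of a time independent one, and the latter reduces to a scalar convolution equation.
\end{abstract}

\maketitle

\section{Introduction}

We study radial solutions of the focusing quintic wave equation
\begin{equation}\label{eq:Main}
\Box u = (-\partial_t^2+\triangle)u = -u^5,\qquad (t,x)\in\R\times\R^3,
\end{equation}
and write $r=|x|$, $u[t]=(u(t),u_t(t))$. The flow conserves
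\[
E(u)=\int_{\R^3}\Big[\frac12|\nabla_{t,x}u|^2-\frac16u^6\Big]\,dx
\]
and has the static solutions
\[
W_\lambda(x)=\lambda^{\frac12}W(\lambda x),\qquad W(x)=\Big(1+\frac{|x|^2}{3}\Big)^{-\frac12}.
\]
A blow up is of {\it type II} if $u[t]$ stays bounded in $\dot H^1\times L^2$. By a theorem of Duyckaerts, Kenig and Merle \cite{DKM}, radial type II blow up always occurs through the concentration of copies of $\pm W$. Examples were constructed by Krieger, Schlag and Tataru \cite{KST} for $\nu>\frac12$, and by Krieger and Schlag \cite{KS1} for all $\nu>0$. They have the form
\[
u_\nu(t,x)=W_{\lambda(t)}(x)+v_\nu(t,x),\qquad \lambda(t)=t^{-1-\nu},\qquad 0<t\leq t_0,
\]
where the radiation is small in energy. They blow up as $t$ decreases to $0$, so we always solve backward in $t$.

The operator $-\triangle-5W^4$ has a negative eigenvalue, and therefore such solutions can only be conditionally stable. This is made precise by a result of Krieger, Nakanishi and Schlag, which we state with time reversed.

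\begin{thm}[{\cite[Theorem 1.1]{KNS}}]\label{thm:KNS}
There are $c_1,c_2>0$ and a $C^1$ manifold $\Sigma_+\subset\dot H^1\times L^2$ of co-dimension one, containing all $(W_\lambda,0)$, with the following property. Let $E(u)<E(W)+c_1$, and suppose that $u[t_0]$ does not lie on $\Sigma:=\Sigma_+\cup(-\Sigma_+)$. Then, backward in time, either $u$ is global and scatters to zero, or $u$ blows up at a finite time, near which its distance in $\dot H^1\times L^2$ from the translates of the $(\pm W_\lambda,0)$ exceeds $c_2$.
\end{thm}

This does not say whether data on $\Sigma$ close to $u_\nu[t_0]$ blow up, or at which rate. Krieger \cite[Theorem 1.3]{Kr} proved that for small $\nu$ the blow up of $u_\nu$ persists along a co-dimension three manifold of perturbations of regularity $H^{\frac32+}\times H^{\frac12+}$. Our purpose is to give a short proof of that theorem.

Fix $s>\frac32$, let $\varphi_d$ be the ground state of $-\triangle-5W_{\lambda(t_0)}^4$, and put
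\[
\tilde S=\big(H^s_{rad}(\R^3)\cap\{\varphi_d\}^\perp\big)\times\big(H^{s-1}_{rad}(\R^3)\cap\{\varphi_d\}^\perp\big),
\]
where orthogonality refers to $L^2$.

\begin{thm}\label{thm:Main}
Let $0<\nu\leq\frac13$, let $u_\nu$ be one of the solutions of \cite{KST}, \cite{KS1}, and let $t_0>0$ be sufficiently small. There exist $\delta_1>0$, a co-dimension one Lipschitz graph $\Sigma_1\subset\tilde S\times\R$ through the origin, and a Lipschitz function $\gamma_2:\Sigma_1\to\R$ with $\gamma_2(0)=0$, with the following property. If $(u_0,u_1,\gamma)\in\Sigma_1$, $\|(u_0,u_1)\|_{\tilde S}<\delta_1$ and $|\gamma|<\delta_1$, then the data
\begin{equation}\label{eq:data}
u[t_0]=u_\nu[t_0]+(u_0,u_1)+\big(\gamma\varphi_d,\ \gamma_2(u_0,u_1,\gamma)\varphi_d\big)
\end{equation}
lie on $\Sigma$. The corresponding solution of \eqref{eq:Main} exists on $(0,t_0]\times\R^3$ and undergoes type II blow up at $t=0$. It has the form
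\[
u(t,x)=W_{\lambda(t)}(x)+v_1(t,x),\qquad\lambda(t)=t^{-1-\nu},
\]
where $v_1[t]-v_\nu[t]\in H^{1+\frac\nu2-}\times H^{\frac\nu2-}$ for every $t\in(0,t_0]$, and
\[
\lim_{t\to0}\int_{|x|\leq t}|\nabla_{t,x}v_1|^2\,dx=0.
\]
In particular, these conclusions hold on a co-dimension two Lipschitz graph $\Sigma_0\subset\tilde S\times\R$ through the origin.
\end{thm}

\begin{rem}
The last sentence is the theorem of \cite{Kr}, with $\nu_0=\frac13$ and with the function called $\gamma_1$ there equal to zero. The symbol $H^{\sigma-}$ stands for the intersection of all $H^{\sigma'}$ with $\sigma'<\sigma$. Since neither $W_\lambda$ nor $\partial_\lambda W_\lambda$ is square integrable, the assertion that $v_\nu[t]$ belongs to $H^{1+\frac\nu2-}\times H^{\frac\nu2-}$ has to be read locally in $x$, or with the tail of $W_\lambda$ cut off. By Theorem~\ref{thm:Main}, $v_1[t]$ has this regularity in the same sense.
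\end{rem}

\begin{rem}
In \cite{Kr} the space $\tilde S$ is given a norm which differs from ours at low frequencies. The proof also applies to that norm, see Remark~\ref{rem:norm}.
\end{rem}

\subsection{Relation to other works}
The proof in \cite{Kr} uses the variables $\nu^{-1}t^{-\nu}$ and $R=\lambda(t)r$, and the distorted Fourier transform associated with $-\partial_R^2-5W^4$. In these variables $\partial_t$ contains the dilation $R\partial_R$, which produces non-local linear terms that are not small. Most of \cite{Kr} is spent on estimating these terms and on showing that high iterates of the resulting operator are small. No such terms occur below, and we use none of the estimates of \cite{Kr}. Burzio and Krieger \cite{BK} build on the analysis of \cite{Kr} and state a co-dimension one version of the theorem, which we neither use nor recover. A different approach to type II blow up, based on energy and virial functionals, was developed in higher dimensions in \cite{HR}, \cite{Jen}. The region outside the light cone has recently been studied in \cite{KK}.

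Several of our tools have a history. For perturbations of the static solution $W$, the resonance was treated by Krieger and Schlag \cite{KS} and by Beceanu \cite{Bec}. The latter work builds on the Wiener algebra method and the reversed space-time norms of Beceanu and Goldberg \cite{BG}, and our Proposition~\ref{prop:model} is an elementary radial relative of \cite[Proposition 1.6]{Bec}. Writing a radial wave equation as an integral equation along incoming rays is familiar from Christodoulou's work \cite{Chr}. Solitons have been studied on asymptotically null foliations in \cite{LOS} and \cite{Kad}. The unstable mode is removed by the usual Lyapunov--Perron device, and the energy argument outside the cone is that of \cite{KST}. What we add is a choice of coordinates, ansatz and norm in which the concentrating problem is a small perturbation of the static one.

\subsection{Overview of the paper}
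Put $\psi=r(u-u_\nu)$. Up to small terms, $\psi$ solves
\[
\psi_{tt}-\psi_{rr}=5\lambda^2(t)W^4(\lambda(t)r)\psi .
\]
The proof rests on three observations.

First, we apply the change of time $t\mapsto\nu^{-1}t^{-\nu}$ to each of the null coordinates $t\pm r$. This freezes the potential to leading order. Since the one dimensional wave operator is conformally covariant, it creates no first order terms.

Second, we let the coefficient of the resonance be a function $m(t+r)$. Since $t+r$ is a null coordinate, $m''$ does not appear in the equation. We may then tie $m'$ to the value of the remainder on the axis, and no orthogonality condition is needed.

Third, we measure source terms by the supremum of their integrals over incoming rays. This norm is invariant under the change of coordinates, and it controls $\sup|m'|$. The normalization $m(0)=0$ then gives $m=O(t)$, which is all the decay that the nonlinear terms require.

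Section 2 collects the facts we use. Section 3 treats the static model, and is the only part of the argument that needs spectral information. Section 4 contains the ansatz and the statement of the result inside the light cone, Theorem~\ref{thm:MainTechnical}. In section 5 we compare the linearized problem with the model, and in section 6 we bound the nonlinear terms. The two theorems are proved in sections 7 and 8.

\subsection{Further remarks}
Of our two conditions on the data, one removes the exponentially growing mode and the other enforces $m(0)=0$. A non-zero $m(0)$ would produce a perturbation of size $t^{-\frac{1+\nu}2}$ relative to $W_{\lambda(t)}$, which our argument cannot accommodate. The restriction $\nu\leq\frac13$ comes from the quadratic term in Lemma~\ref{lem:nonlinear}.

\section{Background on the solutions $u_\nu$ and the linearized operator}

We write $\lambda=\lambda(t)$, $R=\lambda(t)r$ and $\jb R=(1+R^2)^{\frac12}$, and we assume $t_0\leq1$. Up to the end of section 7, implicit constants may depend on $\nu$ and $u_\nu$, but not on $t_0$.

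Solutions of \eqref{eq:Main} are continuous with values in $\dot H^1\times L^2$ and lie in $L^5_tL^{10}_x$ on compact time intervals. We use the standard local theory, see \cite{KM} or \cite[section 1.1]{KNS}. Solutions exist locally, are unique, conserve $E$, and can be continued as long as the $L^5_tL^{10}_x$ norm is finite. The underlying Strichartz estimate is
\begin{equation}\label{eq:Strichartz}
\|\nabla_{t,x}v\|_{L^\infty_tL^2_x}+\|v\|_{L^5_tL^{10}_x}\lesssim\|v[t_0]\|_{\dot H^1\times L^2}+\|\Box v\|_{L^1_tL^2_x}.
\end{equation}
We also recall that $v\mapsto rv$ identifies $H^\sigma_{rad}(\R^3)$ with the odd functions in $H^\sigma(\R)$.

\subsection{The solutions $u_\nu$}
Let
\[
\calC=\{(t,r):\ 0\leq r<t\leq t_0\}.
\]
Note that $r/t=t^\nu R$, so that $t^\nu\jb R\leq2$ in $\calC$. The solutions $u_\nu$ are of type II and have the following properties by construction. See \cite[Theorem 1.1 and the discussion after it]{KST} and \cite[Theorem 1.1 and section 2]{KS1}.
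\begin{itemize}
\item[(a)] $\nabla_{t,x}u_\nu(t)\in H^{\frac\nu2-}$ for $0<t\leq t_0$.
\item[(b)] In $\calC$ we have $v_\nu=u^e+u^{rem}$, where $|u^e|\lesssim\lambda^{\frac12}t^{2\nu}\jb R$ and $\|u^{rem}(t)\|_{H^{1+\nu/4}(\R^3)}\lesssim t$.
\item[(c)] $\int_{|x|\leq t}|\nabla_{t,x}v_\nu|^2\,dx\to0$ as $t\to0$.
\item[(d)] $\int_{|x|\geq t}|\nabla_{t,x}u_\nu|^2\,dx\leq\delta_*^2$ for $0<t\leq t_0$.
\end{itemize}
The number $\delta_*$ can be prescribed in the construction. As in \cite{Kr}, it is taken to be a small absolute constant.

Since $H^{1+\frac\nu4}(\R)\subset C^{\frac12+\frac\nu4}(\R)$, we have $|u^{rem}|\lesssim t\,r^{\frac\nu4-\frac12}\leq t\lambda^{\frac12}R^{\frac\nu4-\frac12}$. As $W_\lambda\sim\lambda^{\frac12}\jb R^{-1}$, property (b) gives
\begin{equation}\label{eq:vnu}
|v_\nu|\lesssim t^{2\nu}\jb R^2\,\theta(R)\,W_\lambda\quad\text{in }\calC,\qquad\theta(R):=\max\{1,R^{\frac\nu4-\frac12}\}.
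\end{equation}
Before section 8 we use nothing about $u_\nu$ except \eqref{eq:vnu}.

\subsection{The Jost function}
Let $U=5W^4$ and $\calL=-\partial_y^2-U(y)$ on $(0,\infty)$, with the Dirichlet condition. The scaling symmetry gives the resonance
\[
\phi_0(y)=y\Big(1-\frac{y^2}3\Big)\Big(1+\frac{y^2}3\Big)^{-\frac32},\qquad\calL\phi_0=0 .
\]
It satisfies $\phi_0'(0)=1$, $\phi_0(\infty)=-\sqrt3$, $|\phi_0'|\lesssim\jb y^{-3}$ and $|\phi_0''|\lesssim\jb y^{-4}$. Since $\phi_0$ has exactly one positive zero, $\calL$ has exactly one negative eigenvalue $-\kappa^2$, where $\kappa>0$. We fix an eigenfunction $\phi_d$, with $0<\phi_d(y)\lesssim e^{-\kappa y}$ for $y>0$. With $\lambda_0=\lambda(t_0)$, we normalize $\varphi_d=r^{-1}\phi_d(\lambda_0r)$.

Write $\hat k(\zeta)=\int_0^\infty e^{-\zeta x}k(x)\,dx$ for the Laplace transform. We need two classical facts.
\begin{itemize}
\item {\it The transformation kernel} \cite[Lemma 3.1.1]{Mar}. For $\Re\zeta\geq0$, the Jost solution of $(\calL+\zeta^2)j=0$, for which $e^{\zeta y}(j,\partial_yj)\to(1,-\zeta)$ as $y\to\infty$, has the form
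\begin{equation}\label{eq:Jost}
j(y,\zeta)=e^{-\zeta y}\Big(1+\int_0^\infty A(y,x)e^{-\zeta x}\,dx\Big),
\end{equation}
where $|A(y,x)|\lesssim\int_{y+x/2}^\infty U\lesssim\jb{x+y}^{-3}$.
\item {\it The Paley--Wiener theorem} \cite[Chapter 2, Theorem 4.1]{GLS}. If $k\in L^1(0,\infty)$ and $1+\hat k$ has no zero in $\Re\zeta\geq0$, then $(1+\hat k)^{-1}=1+\hat k_1$ for some $k_1\in L^1(0,\infty)$.
\end{itemize}
We also use the following consequence of Fubini's theorem:
\begin{equation}\label{eq:division}
\frac{\hat k(\zeta)-\hat k(\zeta_0)}{\zeta-\zeta_0}=-\widehat{k_{\zeta_0}}(\zeta),\qquad k_{\zeta_0}(x):=\int_0^\infty e^{-\zeta_0x'}k(x+x')\,dx'.
\end{equation}
If $\zeta_0>0$, the map $k\mapsto k_{\zeta_0}$ is bounded on $L^1$ and on $L^\infty$. If $\zeta_0=0$ and $|k|\lesssim\jb x^{-3}$, then $k_{\zeta_0}\in L^1$.

\begin{lem}\label{lem:Jost}
Let $J(\zeta)=j(0,\zeta)$. There is $k\in L^1(0,\infty)$ such that
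\[
\frac{\zeta(\zeta-\kappa)}{(\zeta+1)^2J(\zeta)}=1+\hat k(\zeta),\qquad\Re\zeta\geq0.
\]
\end{lem}

\begin{proof}
For $\Re\zeta>0$ we have $J(\zeta)=0$ exactly when $-\zeta^2$ is an eigenvalue, that is, when $\zeta=\kappa$. In particular $j(\cdot,\kappa)$ is a non-zero multiple of $\phi_d$. For $\zeta\in i\R\setminus\{0\}$ the solutions $j$ and $\bar j$ have non-zero Wronskian, so $J(\zeta)\neq0$.

Let $\zeta>0$. If $v(0)=0$, $v$ and $v'$ are bounded, and $v''\in L^1+L^\infty$, then two integrations by parts give
\begin{equation}\label{eq:Green}
J(\zeta)v'(0)=\int_0^\infty j(y,\zeta)\,(\calL+\zeta^2)v\,dy.
\end{equation}
Taking $v=\phi_d$, and then $v=\phi_0$ together with \eqref{eq:Jost}, we find
\begin{align*}
\lim_{\zeta\to\kappa}\frac{J(\zeta)}{\zeta-\kappa}&=\frac{2\kappa}{\phi_d'(0)}\int_0^\infty j(y,\kappa)\phi_d\,dy\neq0,\\
\lim_{\zeta\downarrow0}\frac{J(\zeta)}{\zeta}&=\lim_{\zeta\downarrow0}\zeta\int_0^\infty e^{-\zeta y}\big(1+O(\jb y^{-2})\big)\phi_0\,dy=-\sqrt3.
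\end{align*}
Now $J-1$ is the transform of $A(0,\cdot)$, and $\frac{\zeta+1}{\zeta-\zeta_0}=1+\frac{1+\zeta_0}{\zeta-\zeta_0}$. Applying \eqref{eq:division} first with $\zeta_0=0$ and then with $\zeta_0=\kappa$, we see that $\frac{(\zeta+1)^2}{\zeta(\zeta-\kappa)}J(\zeta)$ is $1$ plus the transform of an $L^1$ function. We have just checked that it has no zero in $\Re\zeta\geq0$, so the Paley--Wiener theorem applies.
\end{proof}

\section{A uniform bound for the static model problem}

In this section all functions are defined for $\tau\in\R$, $y\geq0$, and vanish for $\tau\leq y$. We use the null coordinates $a=\tau+y$, $b=\tau-y$. For a source term $F(\tau,y)$ put
\[
n_F(a)=\int_0^\infty|F(a-y,y)|\,dy,\qquad\|F\|=\esssup_an_F(a),
\]
and define
\begin{gather*}
G(\tau,y)=\int_y^\infty F(a-x,x)\,dx,\qquad H(\tau,y)=\int_0^yG(b+x,x)\,dx,\\
h(\tau)=G(\tau,0).
\end{gather*}
Then $(\partial_\tau+\partial_y)H=G$ and $(\partial_\tau-\partial_y)G=F$, so $H$ is the Dirichlet wave generated by $F$. The model operator is
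\[
\calM_0F=U(y)H-2h(b)\phi_0'(y).
\]
Since $|G|\leq\|F\|$ and $|H|\leq y\|F\|$, it satisfies
\begin{equation}\label{eq:M0}
|\calM_0F|\lesssim\jb y^{-3}\|F\|.
\end{equation}
The role of the second term in $\calM_0$ is to cancel the zero of $J$ at the origin.

\begin{prop}\label{prop:model}
Assume that $\|F_0\|<\infty$ and
\begin{equation}\label{eq:vanishing}
\iint e^{-\kappa\tau}\phi_d(y)F_0(\tau,y)\,d\tau\,dy=0.
\end{equation}
Then the series $F=\sum_{i\geq0}\calM_0^iF_0$ converges in norm on each region $a\leq a_1$, solves $F-\calM_0F=F_0$, and satisfies $\|F\|\leq C\|F_0\|$ with an absolute constant $C$.
\end{prop}

\begin{proof}
{\bf Step 1}: {\it An exponential bound.} For any $F$ we have $|G|\leq n_F(a)$. Hence $|H|\leq\frac12\int_0^an_F$ and $\int_0^\infty|h(a-2y)|\,dy\leq\frac12\int_0^an_F$. Since $U\in L^1$ and $\phi_0'\in L^\infty$, it follows that
\[
n_{\calM_0F}(a)\leq C\int_0^an_F.
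\]
Thus $n_{\calM_0^iF_0}(a)\leq\frac{(Ca)^i}{i!}\|F_0\|$, and the series converges to a solution with $n_F(a)\leq e^{Ca}\|F_0\|$. From now on $G$, $H$ and $h$ belong to this $F$.

\smallskip
{\bf Step 2}: {\it The bound on the axis.} Put
\[
M(b)=\int_0^bh,\qquad\Psi=H+M(b)\phi_0(y),\qquad\Gamma=G+M(b)\phi_0'(y).
\]
The equation for $F$ and the identity $\phi_0''=-U\phi_0$ give
\[
(\partial_\tau+\partial_y)\Psi=\Gamma,\qquad(\partial_\tau-\partial_y)\Gamma=F+2h(b)\phi_0'-M\phi_0''=U\Psi+F_0.
\]
We have $a\leq2\tau$ on the supports, so Step 1 allows us to take Laplace transforms in $\tau$ for large real $\zeta$. Then $\hat F_0\in L^1_y$. The functions $\hat\Psi$ and $\hat\Gamma$ are bounded, and they are continuous up to $y=0$ because $G$ is continuous along the lines $a=\text{const}$. We obtain $(\zeta+\partial_y)\hat\Psi=\hat\Gamma$ and
\[
(\calL+\zeta^2)\hat\Psi=\hat F_0,\qquad\hat\Psi|_{y=0}=0,\qquad\partial_y\hat\Psi|_{y=0}=\hat h+\hat M=\frac{\zeta+1}{\zeta}\,\hat h.
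\]
By \eqref{eq:Green} and \eqref{eq:Jost},
\begin{equation}\label{eq:scalar}
\frac{\zeta+1}{\zeta}J(\zeta)\hat h(\zeta)=\int_0^\infty j(y,\zeta)\hat F_0(\zeta,y)\,dy=\hat B(\zeta),
\end{equation}
where
\[
B(\tau)=\int_0^\infty F_0(\tau-y,y)\,dy+\int_0^\infty\!\!\int_0^\infty A(y,x)F_0(\tau-x-y,y)\,dy\,dx.
\]
As $|A(y,x)|\lesssim\jb x^{-3}$, we have $\|B\|_{L^\infty}\lesssim\|F_0\|$. The second equality in \eqref{eq:scalar} holds for every $\zeta>0$, so \eqref{eq:vanishing} says that $\hat B(\kappa)=0$. Lemma~\ref{lem:Jost} and \eqref{eq:division} now give, for large $\zeta$,
\[
\hat h=(1+\hat k)\,\frac{\zeta+1}{\zeta-\kappa}\,\hat B=(1+\hat k)\big(\hat B-(1+\kappa)\widehat{B_\kappa}\big).
\]
By uniqueness of the Laplace transform, $h=B'+k*B'$ with $B':=B-(1+\kappa)B_\kappa$. Hence $\|h\|_{L^\infty}\lesssim\|F_0\|$.

\smallskip
{\bf Step 3}: {\it The bound away from the axis.} Fix $a_1>0$ and let
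\[
G^*(y)=\esssup_{a\leq a_1}\ \sup_{0\leq x\leq y}|G(a-x,x)|,
\]
which is finite by Step 1. For $a\leq a_1$ we have $|H(a-x,x)|\leq xG^*(x)$. Insert $F=F_0+UH-2h(b)\phi_0'$ into
\[
G(a-y,y)=h(a)-\int_0^yF(a-x,x)\,dx.
\]
Using Step 2 and $\phi_0'\in L^1$, we get
\[
G^*(y)\leq C\|F_0\|+\int_0^yxU(x)G^*(x)\,dx.
\]
Since $xU\in L^1$, Gronwall's inequality gives $G^*\lesssim\|F_0\|$, uniformly in $a_1$. Therefore $|F|\leq|F_0|+C\jb y^{-3}\|F_0\|$, which proves the claim.
\end{proof}

\section{The perturbative problem in the light cone}

Let $P=\partial_t^2-\partial_r^2$ and $V=5W_\lambda^4=\lambda^2U(R)$. The function $u=u_\nu+\psi/r$ solves \eqref{eq:Main} when
\begin{equation}\label{eq:psi}
(P-V)\psi=N(\psi):=r\big[(u_\nu+\psi/r)^5-u_\nu^5\big]-V\psi,\qquad\psi(t,0)=0.
\end{equation}
The functions $\psi$ below are locally Lipschitz, and \eqref{eq:psi} is understood in the d'Alembert--Duhamel form obtained by integrating along characteristics.

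Let $D$ be the space of pairs $z=(z_0,z_1)$ of functions on $[0,t_0]$ with $z_0(0)=0$ and
\[
\|z\|_D:=\|z_0'\|_{L^\infty}+\|z_1\|_{L^\infty}<\infty.
\]
Let $\calS z$ be the solution in $\calC$ of $P\psi=0$, $\psi(t,0)=0$, $\psi[t_0]=z$. By d'Alembert's formula,
\begin{equation}\label{eq:free}
r^{-1}|\calS z|+|\nabla_{t,r}\calS z|\lesssim\|z\|_D.
\end{equation}
The data will be corrected in the two directions $z_*$ and $\Phi[t_0]$, where
\[
z_*=\big(0,\phi_d(\lambda_0r)\big),\qquad\Phi(t,r)=\phi_0(\lambda(t)r).
\]
Note that $\|z_*\|_D\lesssim1$.

\begin{thm}\label{thm:MainTechnical}
Let $0<\nu\leq\frac13$, and let $t_0,\delta_2>0$ be sufficiently small. There are real valued Lipschitz functions $\alpha,\beta$ on the ball $\|z\|_D<\delta_2$, vanishing at $0$, such that for each $z$ in this ball \eqref{eq:psi} has a solution in $\calC$ with
\[
\psi[t_0]=z+\alpha(z)z_*+\beta(z)\Phi[t_0]
\]
and
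\begin{equation}\label{eq:psibound}
r^{-1}|\psi|+|\nabla_{t,r}\psi|\lesssim t^{-\nu}\jb R^{-1}\|z\|_D.
\end{equation}
\end{thm}

We now describe the ansatz. Put $p=t-r$ and $q=t+r$. As $t$ decreases, the rays $p=\text{const}$ are the incoming ones. Let $Y$ be the Banach space of functions $f$ on $\calC$, extended by zero to $t>t_0$, with norm
\[
\|f\|_Y=\esssup_{p>0}\int_0^\infty|f(p+\rho,\rho)|\,d\rho.
\]
For $f\in Y$ define
\begin{gather*}
g_f(t,r)=\int_r^\infty f(p+\rho,\rho)\,d\rho,\qquad\eta_f(t,r)=\int_0^rg_f(q-\rho,\rho)\,d\rho,\\
m_f(q)=-\int_0^qg_f(t',0)\,dt'.
\end{gather*}
Then $P\eta_f=f$, and almost everywhere
\begin{equation}\label{eq:etader}
(\partial_r-\partial_t)\eta_f=g_f,\qquad(\partial_r+\partial_t)\eta_f=g_f(q,0)-\int_0^rf(q-\rho,\rho)\,d\rho.
\end{equation}
The functions $g_f$ and $\eta_f$ vanish for $t\geq t_0$, and $m_f(q)=m_f(t_0)$ for $q\geq t_0$. Moreover
\begin{equation}\label{eq:basic}
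|g_f|\leq\|f\|_Y,\qquad|\eta_f|\leq r\|f\|_Y,\qquad|m_f'|\leq\|f\|_Y,\qquad|m_f(q)|\leq2t\|f\|_Y.
\end{equation}

We seek $\psi$ in the form
\begin{equation}\label{eq:ansatz}
\psi=\calS(z+\alpha z_*)+\eta_f+m_f(q)\Phi,\qquad(f,\alpha)\in Y\times\R.
\end{equation}
Its data are $z+\alpha z_*+m_f(t_0)\Phi[t_0]$, as required. Since $(P-V)\Phi=\Phi_{tt}$ and
\[
P\big(m(q)\Phi\big)=m(q)P\Phi+2m'(q)(\Phi_t-\Phi_r),
\]
equation \eqref{eq:psi} becomes
\begin{equation}\label{eq:f}
f-\calM f=V\calS z+\alpha f_*+N(\psi),
\end{equation}
where $f_*=V\calS z_*$ and
\[
\calM f=V\eta_f-2g_f(q,0)(\Phi_r-\Phi_t)-m_f(q)\Phi_{tt}.
\]

All terms in \eqref{eq:f} will be compared with the single majorant
\[
w(t,r)=\lambda(t)\min\{R^{\nu-1},R^{-2}\},\qquad(t,r)\in\calC .
\]
Note that $\lambda\jb R^{-2}\leq w$.

\begin{lem}\label{lem:w}
We have
\[
\|w\|_Y\lesssim1,\qquad\|1_{r\geq t/2}\,w\|_Y\lesssim t_0^\nu,\qquad\int_0^rw(q-\rho,\rho)\,d\rho\lesssim1.
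\]
\end{lem}

\begin{proof}
Where $r\geq t/2$ we have $w\leq\lambda^{-1}r^{-2}\lesssim r^{\nu-1}$ and $r\leq t_0$, which gives the second bound. On the rest of a ray $p=\text{const}$ we have $t\in[p,2p]$, and on a ray $q=\text{const}$ we have $t\in[q/2,q]$. In both cases $\lambda(t)$ is comparable to a constant. The other two bounds follow, since $\min\{R^{\nu-1},R^{-2}\}$ is decreasing and integrable.
\end{proof}

Direct differentiation gives
\begin{equation}\label{eq:Phi}
\begin{gathered}
r^{-1}|\Phi|\lesssim\lambda\jb R^{-1},\qquad\Phi_r=\lambda\phi_0'(R),\\
\Phi_t=-(1+\nu)\frac rt\,\lambda\phi_0'(R),\qquad|\Phi_{tt}|\lesssim t^{-2}\jb R^{-2}.
\end{gathered}
\end{equation}
We also have $rV\lesssim\lambda\jb R^{-3}$ and $t^{-1}=t^\nu\lambda$. So \eqref{eq:free} and \eqref{eq:basic} imply
\begin{equation}\label{eq:linear}
|m_f\Phi_{tt}|\lesssim t^\nu w\|f\|_Y,\qquad|\calM f|\lesssim w\|f\|_Y,\qquad|V\calS z|\lesssim w\|z\|_D.
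\end{equation}
In particular $|f_*|\lesssim w$.

\section{Comparison with the model problem}

Define coordinates $(\tau,y)$ on the cone $0\leq r<t$ by
\[
\tau+y=a=\nu^{-1}p^{-\nu},\qquad\tau-y=b=\nu^{-1}q^{-\nu}.
\]
They map this cone onto the region $0\leq y<\tau$, and
\begin{equation}\label{eq:y}
y=\frac12\int_p^q\lambda(t')\,dt',\qquad d\tau\,dy=\lambda(p)\lambda(q)\,dt\,dr.
\end{equation}
Thus $dy=\lambda(q)\,dr$ along $p=\text{const}$, and $dy=\lambda(p)\,dr$ along $q=\text{const}$.

To $f\in Y$ we associate $F=f/\lambda(q)$, regarded as a function of $(\tau,y)$. In the notation of section 3 we then have
\begin{gather*}
\|F\|=\|f\|_Y,\qquad G=g_f,\qquad h(b)=g_f(q,0),\\
H=\int_0^r\lambda(q-2\rho)\,g_f(q-\rho,\rho)\,d\rho.
\end{gather*}
The model operator therefore takes the form
\[
\calM_1f:=\lambda(q)\calM_0F=\lambda(q)\big[U(y)H-2g_f(q,0)\phi_0'(y)\big].
\]
This function vanishes for $t>t_0$, so $\calM_1$ acts on $Y$ by \eqref{eq:M0}. With $\tau_0=\nu^{-1}t_0^{-\nu}$, put
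\[
\ell(f)=\iint e^{-\kappa(\tau-\tau_0)}\phi_d(y)F\,d\tau\,dy.
\]
Proposition~\ref{prop:model} provides a linear operator
\begin{equation}\label{eq:G}
\calG:\ker\ell\to Y,\qquad(1-\calM_1)\calG f=f,\qquad\|\calG f\|_Y\lesssim\|f\|_Y.
\end{equation}

\begin{prop}\label{prop:compare}
We have $\|(\calM-\calM_1)f\|_Y\lesssim t_0^\nu\|f\|_Y$.
\end{prop}

\begin{proof}
Let $\|f\|_Y=1$.

\smallskip
{\it (1) The region $r\leq t/2$.} Here $\lambda(t')\sim\lambda(t)$ and $\lambda(t')=\lambda(t)(1+O(r/t))$ for all $t'\in[p,q]$. By \eqref{eq:y}, $y\sim R$ and $y=R(1+O(r/t))$. Since $|U'|\lesssim\jb y^{-5}$ and $|\phi_0''|\lesssim\jb y^{-4}$, we obtain for $0\leq\rho\leq r$
\begin{align*}
\big|\lambda^2(t)U(R)-\lambda(q)\lambda(q-2\rho)U(y)\big|&\lesssim\frac rt\,\lambda^2(t)\jb R^{-4},\\
\big|\Phi_r-\Phi_t-\lambda(q)\phi_0'(y)\big|&\lesssim\frac rt\,\lambda(t)\jb R^{-3}.
\end{align*}
Using $|g_f|\leq1$, $r/t=t^\nu R$ and the first bound in \eqref{eq:linear}, we conclude that
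\[
|(\calM-\calM_1)f|\lesssim t^\nu\lambda\jb R^{-2}+t^\nu w\lesssim t_0^\nu w.
\]
By Lemma~\ref{lem:w}, this contributes $O(t_0^\nu)$.

\smallskip
{\it (2) The region $r\geq t/2$.} Here both operators are small. For $\calM f$ this follows from \eqref{eq:linear} and Lemma~\ref{lem:w}. For $\calM_1f$, note that $q\geq3p$, so that $y\gtrsim p^{-\nu}\geq t_0^{-\nu}$. By \eqref{eq:M0}, the integral of $|\calM_1f|$ over this part of an incoming ray is
\[
\lesssim\int_{y\gtrsim t_0^{-\nu}}\jb y^{-3}\,dy\lesssim t_0^{2\nu}.\qedhere
\]
\end{proof}

The next lemma shows that the parameter $\alpha$ can be used to enforce \eqref{eq:vanishing}.

\begin{lem}\label{lem:ell}
We have $|\ell(f)|\lesssim\|f\|_Y$. If $t_0$ is small, then $|\ell(f_*)|\gtrsim1$.
\end{lem}

\begin{proof}
The weight in $\ell$ is $O(e^{-\kappa(a-\tau_0)})$, and $a\geq\tau_0$ in $\calC$ because $p\leq t_0$. Integrating first along the rays $a=\text{const}$ gives the upper bound.

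For the lower bound, note that
\[
\calS z_*(t,r)=-\frac12\int_{|r-(t_0-t)|}^{r+t_0-t}\phi_d(\lambda_0\rho)\,d\rho\leq0,
\]
so the integrand of $\ell(f_*)$ does not change sign. Consider the square on which $\lambda_0r$ and $\lambda_0(t_0-t)$ both lie in $[1,2]$. There $p$, $q$ and $t$ are within $4\lambda_0^{-1}=4t_0^{1+\nu}$ of $t_0$. For small $t_0$ it follows that $\lambda(p)\sim\lambda(q)\sim\lambda(t)\sim\lambda_0$, $y\sim1$ and $|\tau-\tau_0|\lesssim1$. By \eqref{eq:y} the square has $d\tau\,dy$ measure $\sim1$. Finally $V\sim\lambda_0^2$ and $|\calS z_*|\gtrsim\lambda_0^{-1}$ on the square, so $|f_*|/\lambda(q)\gtrsim1$ there.
\end{proof}

\section{Bounds for the nonlinear terms}

Put
\[
\|\psi\|_X=\sup_{\calC}\ t^\nu\jb R\,r^{-1}|\psi|.
\]
Recall that $t^\nu\jb R\leq2$ and $t\lambda=t^{-\nu}$. By \eqref{eq:free}, \eqref{eq:basic} and \eqref{eq:Phi}, the linear map $(z,f,\alpha)\mapsto\psi$ in \eqref{eq:ansatz} satisfies
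\begin{equation}\label{eq:X}
\|\psi\|_X\lesssim\|z\|_D+\|f\|_Y+|\alpha|.
\end{equation}
In terms of the ground state, the meaning of this norm is
\begin{equation}\label{eq:relative}
r^{-1}|\psi|\lesssim t^{\frac{1-\nu}2}\,W_\lambda\,\|\psi\|_X.
\end{equation}

\begin{lem}\label{lem:nonlinear}
Let $0<\nu\leq\frac13$ and $\|\psi_1\|_X,\|\psi_2\|_X\leq\delta\leq1$. Then in $\calC$
\[
|N(\psi_1)-N(\psi_2)|\lesssim(t_0^\nu+\delta)\,w\,\|\psi_1-\psi_2\|_X.
\]
\end{lem}

\begin{proof}
At each point, the mean value theorem gives
\[
N(\psi_1)-N(\psi_2)=5\big[(W_\lambda+v_\nu+\epsilon)^4-W_\lambda^4\big](\psi_1-\psi_2)
\]
for some $\epsilon$ between $\psi_1/r$ and $\psi_2/r$. By \eqref{eq:vnu} and \eqref{eq:relative},
\[
|v_\nu+\epsilon|\lesssim\mu\,\theta\,W_\lambda,\qquad\mu:=t^{2\nu}\jb R^2+\delta t^{\frac{1-\nu}2}\lesssim1.
\]
Hence the bracket is $O(\mu\theta^4W_\lambda^4)$. The definitions of $\theta$ and $w$ give $r\theta^4W_\lambda^4\lesssim\jb R^{-1}w$. Therefore
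\begin{align*}
|N(\psi_1)-N(\psi_2)|&\lesssim\mu\,t^{-\nu}\jb R^{-2}\,w\,\|\psi_1-\psi_2\|_X\\
&\leq\big(t^\nu+\delta t^{\frac{1-3\nu}2}\big)\,w\,\|\psi_1-\psi_2\|_X.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:MainTechnical}}

With $\psi$ given by \eqref{eq:ansatz}, equation \eqref{eq:f} reads
\[
(1-\calM_1)f=\calR+\alpha f_*,\qquad\calR:=V\calS z+(\calM-\calM_1)f+N(\psi).
\]
Define a map on $Y\times\R$ by
\[
\calT_z(f,\alpha)=\big(\calG(\calR+\tilde\alpha f_*),\ \tilde\alpha\big),\qquad\tilde\alpha:=-\frac{\ell(\calR)}{\ell(f_*)}.
\]
It is well defined because $\calR+\tilde\alpha f_*\in\ker\ell$, and its fixed points solve \eqref{eq:f}. Also $\calT_0(0,0)=0$.

Let $z$, $z'$, $(f,\alpha)$ and $(f',\alpha')$ have norms at most $\delta\ll1$. We combine \eqref{eq:linear}, \eqref{eq:G}, \eqref{eq:X}, Proposition~\ref{prop:compare} and Lemmas~\ref{lem:w}, \ref{lem:ell} and \ref{lem:nonlinear} to get
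\[
\|\calT_z(f,\alpha)-\calT_{z'}(f',\alpha')\|\leq C_1\|z-z'\|_D+C_1(t_0^\nu+\delta)\|(f-f',\alpha-\alpha')\|,
\]
where $C_1\geq1$ is independent of $t_0$ and $\delta$. Choose $t_0$ and $\delta$ so that $C_1(t_0^\nu+\delta)\leq\frac12$, and let $\delta_2\leq\delta/(2C_1)$. For $\|z\|_D<\delta_2$, the map $\calT_z$ is then a contraction of the closed ball of radius $\delta$. Its fixed point $(f,\alpha)$ is a $2C_1$-Lipschitz function of $z$ which vanishes at $z=0$. By \eqref{eq:basic}, $\beta(z):=m_f(t_0)$ is also Lipschitz and vanishes at $z=0$.

It remains to prove \eqref{eq:psibound}. The bound for $\psi/r$ follows from \eqref{eq:X}. Equation \eqref{eq:f}, together with \eqref{eq:linear} and Lemma~\ref{lem:nonlinear}, gives the pointwise bound $|f|\lesssim w\|z\|_D$. Then \eqref{eq:etader} and Lemma~\ref{lem:w} give $|\nabla_{t,r}\eta_f|\lesssim\|z\|_D$. By \eqref{eq:basic} and \eqref{eq:Phi},
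\[
|\nabla_{t,r}(m_f\Phi)|\lesssim\big(1+t^{-\nu}\jb R^{-3}\big)\|z\|_D.
\]
Since $1\lesssim t^{-\nu}\jb R^{-1}$ in $\calC$, these bounds and \eqref{eq:free} yield \eqref{eq:psibound}. \qed

\section{Proof of Theorem~\ref{thm:Main}}

We now fix $t_0$, and allow implicit constants to depend on it.

\smallskip
{\bf Step 1}: {\it The data.} Let $\calH=H^s_{rad}\times H^{s-1}_{rad}$. Since $s>\frac32$, the one dimensional Sobolev embedding shows that multiplication by $r$ maps $\calH$ boundedly into $D$. The map $(u_0,u_1,\gamma)\mapsto(u_0+\gamma\varphi_d,u_1)$ identifies $\tilde S\times\R$ with a closed complement $\calH_0$ of $(0,\varphi_d)$ in $\calH$.

The pair $r^{-1}\Phi[t_0]$ is smooth on $\R^3$. Choose a smooth, compactly supported radial pair $Z$ which agrees with it for $r\leq t_0$, and write
\[
Z=Z_0+c\,(0,\varphi_d),\qquad Z_0\in\calH_0,\quad c\in\R.
\]
Here $Z_0\neq0$, because the first component of $Z$ is not zero. Let $\calH_1$ be the orthogonal complement of $Z_0$ in $\calH_0$, and define
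\begin{gather*}
\Sigma_1=\big\{\xi+\beta(r\xi)Z_0:\ \xi\in\calH_1,\ \|r\xi\|_D<\delta_2\big\},\\
\gamma_2=\alpha(r\xi)+c\,\beta(r\xi).
\end{gather*}
Then $\Sigma_1$ is a Lipschitz graph of co-dimension one. The parameter $\xi$ is the orthogonal projection onto $\calH_1$ of the corresponding point of $\Sigma_1$, so $\gamma_2$ is Lipschitz on $\Sigma_1$. Restricting $\xi$ to any closed hyperplane of $\calH_1$ through the origin gives $\Sigma_0$.

The perturbation in \eqref{eq:data} equals $\xi+\alpha(r\xi)(0,\varphi_d)+\beta(r\xi)Z$, and it has norm $O(\delta_1)$ in $\calH$. After multiplication by $r$, it coincides on $[0,t_0]$ with the data in Theorem~\ref{thm:MainTechnical} for $z=r\xi$. Let $\psi$ be the solution given by that theorem. Let $u$ be the solution of \eqref{eq:Main} with data \eqref{eq:data}, and let $(T,t_0]$, with $T\geq0$, be its maximal interval of existence within $(0,t_0]$.

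\smallskip
{\bf Step 2}: {\it The interior of the cone.} Put $\epsilon=\psi/r$ and $\tilde u=u_\nu+\epsilon$, and fix $t_1>T$. The function $\epsilon$ is bounded on $\calC\cap\{t\geq t_1\}$. Hence on this set both $u$ and $\tilde u$ lie in $L^5_tL^{10}_x$, and they satisfy Duhamel's formula with the same data. The cone $\calC$ is the domain of determinacy of the ball $r<t_0$, so \eqref{eq:Strichartz} gives
\[
\|1_\calC(u-\tilde u)\|_{L^5_tL^{10}_x}\lesssim\|1_\calC(u^5-\tilde u^5)\|_{L^1_tL^2_x}
\]
on every interval $[t,t_0]\subset[t_1,t_0]$. Divide $[t_1,t_0]$ into finitely many intervals on which $1_\calC u$ and $1_\calC\tilde u$ are small in $L^5_tL^{10}_x$. H\"older's inequality then shows, interval by interval, that $u=\tilde u$ in $\calC$. By \eqref{eq:psibound} and \eqref{eq:relative},
\begin{equation}\label{eq:interior}
\int_{|x|\leq t}\big[|\nabla_{t,x}(u-u_\nu)|^2+(u-u_\nu)^6\big]\,dx\lesssim\delta_1^2\,t^{1-\nu},\qquad T<t\leq t_0.
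\end{equation}
Here we used $\int_0^tt^{-2\nu}\jb{\lambda r}^{-2}\,dr\lesssim t^{1-\nu}$.

\smallskip
{\bf Step 3}: {\it The exterior of the cone.} Let $e(t)=\int_{|x|\geq t}|\nabla_{t,x}u|^2\,dx$. The total energies of $u$ and $u_\nu$ are conserved and differ by $O(\delta_1)$. By \eqref{eq:interior}, and since $u_\nu$ is of type II, their energies in $|x|\leq t$ also differ by $O(\delta_1)$. Hence the same is true in $|x|\geq t$.

Extend $u(t)$ from $|x|\geq t$ to the ball by its boundary value, and apply Sobolev's inequality. This gives $\int_{|x|\geq t}u^6\,dx\leq Ce(t)^3$ with an absolute constant $C$. If $\delta_1$ is small enough, property (d) therefore implies
\[
\tfrac12e(t)-Ce(t)^3\leq\delta_*^2,\qquad e(t_0)\leq2\delta_*^2.
\]
As $\delta_*$ is small, the continuous function $e$ cannot take the value $3\delta_*^2$. Thus
\begin{equation}\label{eq:exterior}
e(t)<3\delta_*^2,\qquad T<t\leq t_0.
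\end{equation}
The radial Sobolev inequality now gives $|u|\lesssim r^{-\frac12}$ for $r\geq t$. If $T$ were positive, this bound and Step 2 would give $u\in L^5_tL^{10}_x((T,t_0]\times\R^3)$, and $u$ could be continued past $T$. Hence $T=0$.

By \eqref{eq:interior} and \eqref{eq:exterior}, $u[t]$ is bounded in $\dot H^1\times L^2$. By \eqref{eq:interior} and (c), the function $v_1=v_\nu+(u-u_\nu)$ satisfies $\int_{|x|\leq t}|\nabla_{t,x}v_1|^2\,dx\to0$.

\smallskip
{\bf Step 4}: {\it Regularity.} Fix $t\in(0,t_0]$ and $0<\sigma<\frac\nu2$. The translates $u^{x_0}=u(\cdot,\cdot+x_0)$ solve \eqref{eq:Main} and have the same $L^5_tL^{10}_x$ norms as $u$. Applying \eqref{eq:Strichartz} on finitely many subintervals of $[t,t_0]$, we get
\[
\|\nabla_{t,x}(u^{x_0}-u)(t)\|_{L^2}\leq C(t)\,\|\nabla_{t,x}(u^{x_0}-u)(t_0)\|_{L^2}
\]
uniformly in $x_0\in\R^3$. Square this and integrate against $|x_0|^{-3-2\sigma}\,dx_0$. Since $\nabla_{t,x}u(t_0)\in H^\sigma$ by (a), we obtain $\nabla_{t,x}u(t)\in H^\sigma$. Moreover $(u-u_\nu)(t)\in L^2$, because this holds at $t_0$ and the time derivative is bounded in $L^2$. Using (a) once more,
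\[
v_1[t]-v_\nu[t]=u[t]-u_\nu[t]\in H^{1+\sigma}\times H^\sigma .
\]

\smallskip
{\bf Step 5}: {\it Blow up, and membership in $\Sigma$.} A direct computation gives
\[
\int_{|x|\leq t}|\partial_tW_{\lambda(t)}|^2\,dx+\int_{|x|\geq t}|\nabla_xW_{\lambda(t)}|^2\,dx\lesssim t^\nu.
\]
Together with Step 3, this shows that $\int_{|x|\leq t}|\nabla_xu|^2\,dx\to\|\nabla W\|_{L^2}^2$. So $u$ cannot be continued to $t=0$, and it undergoes type II blow up there. The same bounds show that
\[
\limsup_{t\to0}\big\|u[t]-(W_{\lambda(t)},0)\big\|_{\dot H^1\times L^2}\leq\sqrt3\,\delta_*.
\]
By conservation of energy, $E(u)\leq E(W)+C\delta_*$ with an absolute constant $C$. Since $\delta_*$ is small, the energy hypothesis of Theorem~\ref{thm:KNS} holds, and both alternatives in its conclusion fail. Hence $u[t_0]\in\Sigma$. \qed

\begin{rem}\label{rem:norm}
The norm on $\tilde S$ in \cite{Kr} is a weighted $L^2$ norm of distorted Fourier coefficients. At high frequencies it corresponds to $H^s\times H^{s-1}$ for some $s>\frac32$. At low frequencies it is weaker, and it admits data of infinite energy, for which the conclusions have to be read locally in $x$. The Cauchy--Schwarz inequality in the inversion formula shows that it controls both the local $H^s\times H^{s-1}$ norms and $\sup r(|u_0|+|u_1|)$, compare \cite[section 1.5]{BK}.

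These two properties suffice. Step 1 only uses that the data space contains $Z$ and $(0,\varphi_d)$, and that multiplication by $r$ maps it boundedly into $D$. Steps 2--5 apply to the perturbation multiplied by a cutoff which equals $1$ for $r\leq4t_0$. By finite speed of propagation, they describe the solution for $r\leq3t_0+t$. The remaining points lie in the region $r\geq3t_0-t$, which is determined by the data on $r\geq2t_0$. There \eqref{eq:psi} is a one dimensional wave equation with bounded coefficients and small bounded data, and Picard iteration in $L^\infty$ solves it for $0<t\leq t_0$.
\end{rem}

\end{document}
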